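\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bX}{\mathbb X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Numerical analysis of an optimal order finite element method for harmonic maps with point defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Energy minimizing maps from a three-dimensional domain into the unit sphere typically have point defects. The published finite element error estimates exclude such maps. In computations one observes a convergence order of about $\frac12$ and defect positions that depend on the initial iterate. We introduce a saddle point formulation in which the defect positions are unknowns and the unit length constraint is imposed in a weighted $H^1$ scalar product. The map and the Lagrange multiplier are discretized with the same finite element space, of arbitrary degree $k\ge1$. For every strictly stable minimizer we prove that, with $O(h^{-3})$ unknowns, the $H^1$ error is $O(h^k)$ and the errors in the energy and in the defect positions are $O(h^{2k})$. The discrete solution is unique in a neighborhood whose size does not depend on the mesh.
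\end{abstract}

\section{Introduction}
The problem treated here comes from the simulation of nematic liquid crystals. In the one-constant model the director field minimizes the Dirichlet energy among maps $u:\Omega\to S^2$, $\Omega\subset\R^3$, with given boundary values. For many boundary data the minimizer is discontinuous. It has finitely many \emph{point defects}, and around each of them it resembles $x/|x|$. Such minimizers have been computed since the 1980s \cite{CHKLL,Alouges}.

Convergence of finite element approximations, without a rate, is shown in \cite{Bartels}. Error estimates are derived in \cite{HTW,BPW} for linear elements with a nodal constraint, and in \cite{GHS,GHSS} for sphere-valued elements of any degree. All these estimates assume at least $H^2$ regularity and thus exclude defects. The benchmark study \cite{BBPS} reports an $H^1$ order of about $\frac12$ for $x/|x|$. It also reports that the position of the computed defect can depend on the initial iterate, and leaves this effect to future work. We know of no published method that is proved to converge with a rate in the presence of defects. The question that we answer is whether the full order, known for smooth solutions, can be attained.

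There are two obstacles. First, $x/|x|$ looks the same on every scale, so raising the polynomial degree does not help unless the mesh is strongly graded towards the defects. Their positions, however, are unknown. Second, shifting a defect over a distance $d$ changes the map by about $d^{1/2}$ in $H^1$. An error $O(h^k)$ therefore requires defect positions that are accurate to $O(h^{2k})$.

Our starting point is an idea of Aleman and Reusken \cite{AR}. They study a linear minimization problem with the pointwise constraint $v\cdot\hat z=0$, where $\hat z$ is a given smooth unit vector field. They pair this constraint with a multiplier in the $H^1$ scalar product, rather than in $L^2$. The inf-sup condition then follows by multiplication with $\hat z$. For equal order finite elements, a superapproximation estimate transfers both this condition and the ellipticity on the kernel to the discrete level. The argument is local, so it needs no quasi-uniformity, and the result is an exact Galerkin method. The first of these properties is what the graded mesh calls for, and the second is what a duality argument of order $2k$ calls for.

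We outline how the idea is used. The map is written as $u=v\circ\Phi_\xi^{-1}$. Here $v$ has its defects at fixed reference points, and the diffeomorphism $\Phi_\xi$ shifts these points by unknown vectors $\xi_j$. We seek critical points of
\begin{equation}\label{Lintro}
 L(v,\xi,\lambda)=\tfrac12\int_\Omega|\nabla(v\circ\Phi_\xi^{-1})|^2\,dx+\tfrac12(\lambda,|v|^2-1)_\rho ,
\end{equation}
where $(\lambda,s)_\rho=\int_\Omega\nabla\lambda\cdot\nabla s+\rho^{-2}\lambda s\,dx$ and $\rho$ behaves like the distance to the reference points. The role of $\hat z$ is taken by the unknown, discontinuous field $v$. The finite element functions are piecewise polynomials of degree $k$ on a graded mesh. In a tiny cube around each reference point they are constant along rays.

The main results are Theorems~\ref{Thm1} and~\ref{Thm2}. For a strictly stable minimizer with defects $p_j$, and for any $k\ge1$, the discrete problem has $O(h^{-3})$ unknowns and a locally unique solution, and
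\[
 \|u-u_h\|_{H^1}\le ch^k,\qquad |\cE(u)-\cE(u_h)|+\max_j|p_j-p_{j,h}|\le ch^{2k},
\]
where $\cE$ is the Dirichlet energy. In terms of the number of unknowns, the $H^1$ and energy rates are those of a smooth linear problem. For smooth data no regularity of the minimizer has to be assumed. The results are local, and the method needs the number of defects and a rough, mesh independent guess of their positions. We assume exact integration and report no computations.

Several other tools have earlier sources. Superapproximation goes back to \cite{NS}, graded meshes are classical \cite{BKP}, and elements built on rays from a singular point are used in the scaled boundary method \cite{SW}. A constraint imposed in a weak $L^2$ sense is used for high order discretizations of the Landau--Lifshitz--Gilbert equation in \cite{AFKL}. The second variation at $x/|x|$ is studied in \cite{KO}, and perturbations of harmonic maps with fixed singular set in \cite{HM}. The fixed point argument is of the type used in \cite{BRR,HTW,BPW}.

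The paper has the following structure. Section~\ref{secHM} specifies the class of harmonic maps. In Section~\ref{secMin} the defect positions are introduced as unknowns and an ellipticity estimate is proved. Section~\ref{secSP} treats the saddle point formulation. The finite element method is defined in Section~\ref{secFE} and analyzed in Section~\ref{secErr}. Two longer proofs are given in the appendices.

\section{Motivation: Harmonic maps with point defects}\label{secHM}
Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary and $g\in C^\infty(\partial\Omega;S^2)$. We define $\cE(w):=\frac12\int_\Omega|\nabla w|^2\,dx$ and $q(y):=y/|y|$. Near a given point, $r$ denotes the distance to that point and $\omega\in S^2$ the direction. We write $f=O_*(r^\beta)$ if $|D^if|\le c_ir^{\beta-i}$ for all $i\ge0$ and small $r>0$.

\begin{assumption}\label{ass1}
There is a set $\Sigma=\{p_1,\dots,p_m\}\subset\Omega$ such that $u\in C^\infty(\overline\Omega\setminus\Sigma;S^2)$, $u=g$ on $\partial\Omega$, and $-\Delta u=|\nabla u|^2u$ in $\Omega\setminus\Sigma$. Furthermore, for some $\beta>0$ and $R_j\in O(3)$,
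\begin{equation}\label{asym}
 u(p_j+y)=R_jq(y)+O_*(r^\beta),\qquad j=1,\dots,m.
\end{equation}
\end{assumption}

\emph{Every} minimizer of $\cE$ among the $S^2$-valued $H^1$ maps with trace $g$ satisfies this assumption. Such a minimizer is smooth up to the boundary, except at finitely many interior points \cite{SU1,SU2}. Its tangent maps at these points have the form $Rq$ with $R\in O(3)$ \cite{BCL}. The convergence to the tangent map takes place at a power rate \cite{Simon,GW}, and interior estimates on annuli give the same rate for all scaled derivatives.

We will often use Hardy's inequality $\|w/|x-p|\|_{L^2(\Omega)}\le c\|w\|_{H^1(\Omega)}$ and the density of $C_c^\infty(\Omega\setminus\Sigma)$ in $H^1_0(\Omega)$. They yield
\begin{equation}\label{weak}
 \int_\Omega\nabla u:\nabla w\,dx=\int_\Omega|\nabla u|^2\,u\cdot w\,dx\quad\text{for all }w\in H_0^1(\Omega)^3 .
\end{equation}
Let $\cX$ be the space of fields $X\in C_c^\infty(\Omega;\R^3)$ that are constant near each $p_j$. Then
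\begin{equation}\label{stat}
 \frac{d}{dt}\cE\big(u\circ(\id+tX)^{-1}\big)\Big|_{t=0}=0\quad\text{for all }X\in\cX .
\end{equation}
Indeed, the derivative equals $\int_\Omega\Theta:DX\,dx$, where $\Theta=\frac12|\nabla u|^2I-Du^TDu$ is divergence free outside $\Sigma$. It is therefore the sum of the terms $-X(p_j)\cdot\int_{\partial B_r(p_j)}\Theta\omega\,dS$, for any small $r$. These tend to zero with $r$, because $\Theta\omega=r^{-2}\omega+O(r^{\beta-2})$.

For $\phi\in H_0^1(\Omega)^3$ with $\phi\cdot u=0$ and for $X\in\cX$ we define the second variation
\begin{equation}\label{defQ}
 \cQ(\phi,X):=\frac{d^2}{dt^2}\cE\big((u+t\phi)\circ(\id+tX)^{-1}\big)\Big|_{t=0}-\int_\Omega|\nabla u|^2|\phi|^2\,dx .
\end{equation}
To first order the pair $(\phi,X)$ changes $u$ by $\phi-(X\cdot\nabla)u$. The field $X$ is needed to move the defects: by \eqref{asym} and Hardy's inequality,
\begin{equation}\label{notH1}
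 (X\cdot\nabla)u\in H^1(\Omega)^3\quad\text{only if}\quad X(p_j)=0\text{ for all }j.
\end{equation}

\begin{assumption}[strict stability]\label{ass2}
$\cQ(\phi,X)>0$ holds whenever $\phi\neq(X\cdot\nabla)u$.
\end{assumption}

For a minimizer one always has $\cQ\ge0$, cf.\ Appendix~\ref{appA}, so only degenerate minimizers are excluded. Without defects the assumption is the stability condition of \cite{BPW}. From now on $u$ is a map that satisfies Assumptions~\ref{ass1} and~\ref{ass2}.

\section{A constrained minimization problem with movable defects}\label{secMin}
We fix distinct reference points $\hat p_1,\dots,\hat p_m\in\Omega$, whose set is denoted by $\hat\Sigma$. We also fix functions $\eta_j\in C_c^\infty(\Omega)$ with $\eta_j=\delta_{ij}$ near $\hat p_i$. For $\xi=(\xi_1,\dots,\xi_m)\in\R^{3m}$ define
\[
 X_\xi:=\sum_j\eta_j\xi_j,\qquad \Phi_\xi:=\id+X_\xi,\qquad \Xi:=\{\,\xi\in\R^{3m}~|~\|DX_\xi\|_{L^\infty}<1\,\}.
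\]
For $\xi\in\Xi$ the map $\Phi_\xi$ is a diffeomorphism of $\overline\Omega$. Near $\hat p_j$ it is the translation by $\xi_j$. The only accuracy that we require of the reference points is the following.

\begin{assumption}\label{ass3}
The vector $\xi^*:=(p_1-\hat p_1,\dots,p_m-\hat p_m)$ lies in $\Xi$.
\end{assumption}

For a diffeomorphism $\Phi$ let $A(\Phi):=\det(D\Phi)\,D\Phi^{-1}D\Phi^{-T}$. We write $A\nabla w:\nabla w'=\sum_{i,l}A_{il}\,\partial_iw\cdot\partial_lw'$. The functional
\[
 J(w,\xi):=\cE(w\circ\Phi_\xi^{-1})=\tfrac12\int_\Omega A(\Phi_\xi)\nabla w:\nabla w\,dx
\]
is smooth on $H^1(\Omega)^3\times\Xi$, and $A(\Phi_\xi)=I$ near $\hat\Sigma$. We consider the minimization of $J(w,\xi)$ under the constraints $|w|=1$ in $\Omega$ and $w=g$ on $\partial\Omega$, locally around the pair $(v,\xi^*)$, where
\[
 v:=u\circ\Phi_{\xi^*},\qquad A:=A(\Phi_{\xi^*}),\qquad \Lambda:=A\nabla v:\nabla v .
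\]
Note that $v(\hat p_j+y)=u(p_j+y)$ for small $y$. Also,
\begin{equation}\label{compose}
 \Phi_{\xi^*+t\zeta}=(\id+tX)\circ\Phi_{\xi^*},\qquad X:=X_\zeta\circ\Phi_{\xi^*}^{-1}\in\cX .
\end{equation}
Hence \eqref{weak} and \eqref{stat} become
\begin{equation}\label{EL}
 \int_\Omega A\nabla v:\nabla w\,dx=\int_\Omega\Lambda\,v\cdot w\,dx\quad\text{for all }w\in H_0^1(\Omega)^3,\qquad \partial_\xi J(v,\xi^*)=0 .
\end{equation}

Let $\rho\in C^\infty(\overline\Omega\setminus\hat\Sigma)$ be positive, with $\rho(x)=|x-\hat p_j|$ near $\hat p_j$. On $H^1(\Omega)$ we use
\begin{equation}\label{norms}
\begin{split}
 (\mu,s)_\rho&:=\int_\Omega\nabla\mu\cdot\nabla s+\rho^{-2}\mu s\,dx,\qquad \|s\|_\rho:=(s,s)_\rho^{1/2},\\
 \|f\|_M&:=\|f\|_{L^\infty}+\sup_{0\ne s\in H^1(\Omega)}\frac{\|s\nabla f\|_{L^2}}{\|s\|_\rho},
\end{split}
\end{equation}
and likewise for vector-valued functions. By Hardy's inequality, $\|\cdot\|_\rho$ is equivalent to the $H^1$ norm. The stronger norm $\|\cdot\|_M$, which may be infinite, measures $f$ as a pointwise multiplier. The definitions give
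\begin{equation}\label{mult}
 \|fw\|_\rho\le\|f\|_M\|w\|_\rho,\qquad \|f\|_\rho\le c\|f\|_M,\qquad \|f\|_M\le\|f\|_{L^\infty}+\|\rho\nabla f\|_{L^\infty}.
\end{equation}
In particular $\|v\|_M<\infty$, although $v$ is discontinuous.

\subsection{Ellipticity on tangent fields}
On $H_0^1(\Omega)^3\times\R^{3m}$ we define the symmetric bilinear form
\[
 a\big((\phi,\zeta),(w,\vartheta)\big):=J''(v,\xi^*)\big[(\phi,\zeta),(w,\vartheta)\big]-\int_\Omega\Lambda\,\phi\cdot w\,dx .
\]
It is bounded, since $\Lambda\le c\rho^{-2}$. The last term has the same scaling as the principal part, so it is not a compact perturbation. To control it we use the following fact about the sphere. For a tangent field $\psi$ on $S^2$, viewed as a map into $\R^3$, Bochner's formula gives
\begin{equation}\label{Hodge}
 \int_{S^2}|\nabla\psi|^2\,dS=\int_{S^2}\Delta_H\psi\cdot\psi\,dS\ \ge\ 2\int_{S^2}|\psi|^2\,dS .
\end{equation}
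Here $\Delta_H$ is the Hodge Laplacian, whose eigenvalues are $l(l+1)$, $l\ge1$.

\begin{lemma}\label{lemell}
There is $\alpha>0$ such that
\[
 a\big((\phi,\zeta),(\phi,\zeta)\big)\ge\alpha\big(\|\phi\|_\rho^2+|\zeta|^2\big)
\]
for all $\zeta\in\R^{3m}$ and all $\phi\in H_0^1(\Omega)^3$ with $v\cdot\phi=0$.
\end{lemma}
\begin{proof}
By \eqref{compose} the left-hand side equals $\cQ(\phi\circ\Phi_{\xi^*}^{-1},X)$. Assumption~\ref{ass2} and \eqref{notH1} show that it is positive for $(\phi,\zeta)\ne0$.

We next derive a G\aa rding inequality for $Q(\phi):=\int_\Omega A\nabla\phi:\nabla\phi-\Lambda|\phi|^2\,dx$. First let $\phi$ be supported in a small ball $B_s(\hat p_j)$. After an orthogonal transformation of the target we have $R_j=I$. Put $\psi:=\phi-(\phi\cdot q)q$. From $\phi\cdot q=\phi\cdot(q-v)$ and \eqref{asym} we get $\|\phi-\psi\|_\rho\le cs^\beta\|\phi\|_\rho$. Moreover $|\Lambda-2r^{-2}|\le cs^\beta r^{-2}$ on the ball. Applying \eqref{Hodge} on each sphere, and then Hardy's inequality with its sharp constant, we obtain
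\[
 Q_0(\psi):=\int|\nabla\psi|^2-2r^{-2}|\psi|^2\,dx\ge\int|\partial_r\psi|^2\,dx\ge\tfrac14\int r^{-2}|\psi|^2\,dx .
\]
Thus $\|\psi\|_\rho^2=Q_0(\psi)+3\int r^{-2}|\psi|^2\,dx\le13\,Q_0(\psi)$. For a fixed small $s$ it follows that $Q(\phi)\ge c\|\phi\|_\rho^2$ with $c>0$.

For general $\phi$ take smooth functions with $\sum_{j=0}^m\chi_j^2=1$, where $\chi_j$ is supported in $B_s(\hat p_j)$ for $j\ge1$ and $\chi_0$ vanishes near $\hat\Sigma$. Then
\[
 Q(\phi)=\sum_jQ(\chi_j\phi)-\sum_j\int_\Omega(A\nabla\chi_j\cdot\nabla\chi_j)|\phi|^2\,dx ,
\]
and $\Lambda$ is bounded on the support of $\chi_0$. Hence $Q(\phi)\ge c\|\phi\|_\rho^2-C\|\phi\|_{L^2}^2$. The other terms in $a$ are bounded by $C|\zeta|(\|\phi\|_\rho+|\zeta|)$. So, on the closed subspace under consideration, $a$ becomes elliptic after adding the compact form $C(\|\phi\|_{L^2}^2+|\zeta|^2)$.

If the claim were false, there would be a normalized, weakly convergent sequence on which $a$ tends to zero. By weak lower semicontinuity and positivity its limit is zero. The compact form then tends to zero as well, which contradicts the normalization.
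\end{proof}

\subsection{Examples}
The next lemma shows that Assumption~\ref{ass2} holds for every minimizer once the domain is made slightly smaller.

\begin{lemma}\label{lemex}
Let $u$ be an energy minimizing map into $S^2$ on a domain $\tilde\Omega\supset\overline\Omega$, with no singular point on $\partial\Omega$. Then $u|_\Omega$ satisfies Assumptions~\ref{ass1} and~\ref{ass2}.
\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

The map $x/|x|$ is minimizing on every ball \cite{BCL}. It is therefore covered on every smooth domain that contains the origin. A minimizer on a ball with boundary values of degree $d$ has at least $|d|$ defects. Restricting it to a slightly smaller ball gives examples with arbitrarily many defects.

\section{A saddle point formulation}\label{secSP}
We use the Lagrangian $L(w,\xi,\lambda)=J(w,\xi)+\frac12(\lambda,|w|^2-1)_\rho$ from \eqref{Lintro} and the space
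\[
 \bX:=H_0^1(\Omega)^3\times\R^{3m}\times H_0^1(\Omega),\qquad \|(w,\vartheta,\mu)\|:=\|w\|_\rho+|\vartheta|+\|\mu\|_\rho .
\]
Let $\lambda\in H_0^1(\Omega)$ be defined by
\begin{equation}\label{deflambda}
 (\lambda,s)_\rho=-\int_\Omega\Lambda s\,dx\quad\text{for all }s\in H_0^1(\Omega).
\end{equation}
Due to \eqref{EL}, the triple $U:=(v,\xi^*,\lambda)$ satisfies, for all $W=(w,\vartheta,\mu)\in\bX$,
\begin{equation}\label{SP}
 L'(U)[W]=J'(v,\xi^*)[(w,\vartheta)]+(\lambda,v\cdot w)_\rho+\tfrac12(\mu,|v|^2-1)_\rho=0 .
\end{equation}
Its linearization involves $b(\mu,w):=(\mu,v\cdot w)_\rho$, which is the bilinear form of \cite{AR} with $\hat z=v$ and a weight. For $E=(e,\zeta,\sigma)\in\bX$ we set
\[
 \cB(E,W):=a\big((e,\zeta),(w,\vartheta)\big)+b(\sigma,w)+b(\mu,e).
\]

\begin{lemma}\label{lemwp}
The form $\cB$ is bounded and defines an isomorphism $\bX\to\bX'$.
\end{lemma}
\begin{proof}
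By \eqref{mult} the form $b$ is bounded. Its kernel consists of the fields with $v\cdot w=0$, and there $a$ is elliptic by Lemma~\ref{lemell}. The choice $w=\mu v$ gives $b(\mu,w)=\|\mu\|_\rho^2$ and $\|w\|_\rho\le\|v\|_M\|\mu\|_\rho$. This is the inf-sup condition, and the theory in \cite{GR} applies.
\end{proof}

The error in the defect positions will be estimated with dual problems. For a unit vector $\mathbf n\in\R^{3m}$ let $Z=(z,\theta,\nu)\in\bX$ be the solution of
\begin{equation}\label{dual}
 \cB(W,Z)=\vartheta\cdot\mathbf n\quad\text{for all }W=(w,\vartheta,\mu)\in\bX .
\end{equation}
Let $\cK$ be the class of functions $f\in C^\infty(\overline\Omega\setminus\hat\Sigma)$ that near each $\hat p_j$ have the form
\begin{equation}\label{defK}
 f=f_0(\omega)+O_*(r^{1/2}),\qquad f_0\in C^\infty(S^2).
\end{equation}
This class is closed under products and under $f\mapsto\rho\,\partial_if$. Its members satisfy $|D^if|\le c_i\rho^{-i}$, and hence $\|f\|_M<\infty$.

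\begin{lemma}\label{lemreg}
The functions $\lambda$, $\nu$ and the components of $v$ and $z$ belong to $\cK$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appB}.
\end{proof}

\begin{remark}
The weight $\rho^{-2}$ in \eqref{norms} does not change the topology, but it matters for Lemma~\ref{lemreg}. With the usual $H^1$ scalar product the multiplier would behave like $2\log r$ at a defect. With the weight it tends to the constant $-2$.
\end{remark}

It remains to estimate the nonlinear terms. For $E=(e,\zeta,\sigma)\in\bX$ we write $[E]:=\|e\|_M+|\zeta|$. This quantity does not involve the multiplier component. For small $[E]$ we define $\cN$ by
\begin{equation}\label{defN}
 L'(U+E)[W]=\cB(E,W)+\cN(E;W).
\end{equation}

\begin{lemma}\label{lemN}
There are $\delta_1\in(0,1]$ and $c$ such that the following holds for all $W=(w,\vartheta,\mu)\in\bX$ and all $E,\tilde E=(\tilde e,\tilde\zeta,\tilde\sigma)\in\bX$ with $[E],[\tilde E]\le\delta_1$:
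\begin{align}
 |\cN(E;W)|&\le c\,[E]\,\|E\|\,\|W\|,\label{N1}\\
 |\cN(E;W)-\cN(\tilde E;W)|&\le c\,\big(([E]+[\tilde E])\|E-\tilde E\|+\|\tilde\sigma\|_\rho\|e-\tilde e\|_M\big)\|W\|,\label{N2}\\
 |\cN(E;W)|&\le c\,\|E\|^2\big(\|w\|_M+|\vartheta|+\|\mu\|_M\big),\label{N3}\\
 |L(U+E)-L(U)|&\le c\,\|E\|^2.\label{N4}
\end{align}
\end{lemma}
\begin{proof}
Choose $\delta_1$ such that the closed ball of radius $\delta_1$ around $\xi^*$ lies in $\Xi$. By \eqref{mult} we have $e\cdot w\in H_0^1(\Omega)$, so $(\lambda,e\cdot w)_\rho=-\int_\Omega\Lambda\,e\cdot w\,dx$. Together with \eqref{SP} this yields
\[
 \cN(E;W)=\cN_J(e,\zeta)[(w,\vartheta)]+(\sigma,e\cdot w)_\rho+\tfrac12(\mu,|e|^2)_\rho ,
\]
where $\cN_J$ is the remainder in the first order Taylor expansion of $J'$ at $(v,\xi^*)$. The third derivative of $J$ is bounded in the region considered. Therefore $\cN_J$ satisfies \eqref{N1}--\eqref{N3}.

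For the other two terms, \eqref{N1} follows from \eqref{mult}. So does \eqref{N2}, if we write
\[
 (\sigma,e\cdot w)_\rho-(\tilde\sigma,\tilde e\cdot w)_\rho=(\sigma-\tilde\sigma,e\cdot w)_\rho+(\tilde\sigma,(e-\tilde e)\cdot w)_\rho
\]
and $|e|^2-|\tilde e|^2=(e+\tilde e)\cdot(e-\tilde e)$. For \eqref{N3} we use $\|e\cdot w\|_\rho\le\|w\|_M\|e\|_\rho$ and
\[
 |(\mu,|e|^2)_\rho|\le2\big\||e|\nabla\mu\big\|_{L^2}\|\nabla e\|_{L^2}+\|\mu\|_{L^\infty}\|e/\rho\|_{L^2}^2\le2\|\mu\|_M\|e\|_\rho^2 .
\]
Finally, $L(U+E)-L(U)=\int_0^1t\,\cB(E,E)+\cN(tE;E)\,dt$, and \eqref{N1} gives \eqref{N4}.
\end{proof}

\section{Finite element discretization of the saddle point problem}\label{secFE}
We fix a polynomial degree $k\ge1$ and a grading exponent $\gamma\in(0,\frac1{2k})$. For a small mesh parameter $h$ we define the \emph{cores}
\[
 C_j:=\hat p_j+(-\eps,\eps)^3,\qquad \eps:=h^k .
\]
Let $\cT_h$ be a conforming, shape regular triangulation of $\Omega\setminus\bigcup_j\overline{C_j}$ that fits $\partial\Omega$ exactly, cf.\ \cite{Bernardi}. That is, each element is the image $T=F_T(\hat T)$ of a reference simplex, with
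\[
 |DF_T^{-1}|\le ch_T^{-1},\qquad |D^iF_T|\le ch_T^i\quad(1\le i\le k+1).
\]
Neighboring maps parametrize a common face in the same way up to an affine map, and $F_T$ is affine unless $T$ touches $\partial\Omega$. The mesh is graded according to
\begin{equation}\label{grading}
 h_T\simeq h\,\rho(x)^{1-\gamma}\quad\text{for all }x\in T .
\end{equation}
Here $\simeq$ denotes equivalence with constants independent of $h$. The number of elements is $\simeq h^{-3}\int_\Omega\rho^{3\gamma-3}\,dx\simeq h^{-3}$. For $h_{\min}:=\min_Th_T$ we have $h_{\min}\ge c\,h\eps^{1-\gamma}$. Thus
\begin{equation}\label{scales}
 \frac{h_T}{\rho(x)}\le c\,h^{1-k\gamma}\le c\,h^{1/2}\quad(x\in T),\qquad h^kh_{\min}^{-1/2}\le c\,h^{(k-1+k\gamma)/2}\to0 .
\end{equation}

Let $\pi_j$ be the projection of $C_j\setminus\{\hat p_j\}$ onto $\partial C_j$ along the rays from $\hat p_j$. The finite element space is
\[
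\begin{split}
 V_h:=\{\,w_h\in C(\overline\Omega\setminus\hat\Sigma)~|~&w_h\circ F_T\in P_k\text{ for }T\in\cT_h,\\
 &w_h=w_h\circ\pi_j\text{ in }C_j,\quad w_h=0\text{ on }\partial\Omega\,\}.
\end{split}
\]
In a core the gradient of $w_h$ grows at most like $r^{-1}$, so $V_h\subset H_0^1(\Omega)$. The cores carry no unknowns of their own, and $\dim V_h\simeq h^{-3}$. We set $\bX_h:=V_h^3\times\R^{3m}\times V_h$. Let $G\in C^\infty(\overline\Omega;\R^3)$ be an extension of $g$ that vanishes near $\hat\Sigma$.

The discrete problem is the Galerkin discretization of \eqref{SP}: find $U_h=(v_h,\xi_h,\lambda_h)\in(G+V_h^3)\times\Xi\times V_h$ such that
\begin{equation}\label{discr}
\begin{aligned}
 \int_\Omega A(\Phi_{\xi_h})\nabla v_h:\nabla w_h\,dx+(\lambda_h,v_h\cdot w_h)_\rho&=0&&\text{for all }w_h\in V_h^3,\\
 \partial_\xi J(v_h,\xi_h)&=0,\\
 (\mu_h,|v_h|^2-1)_\rho&=0&&\text{for all }\mu_h\in V_h .
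\end{aligned}
\end{equation}
The approximations of the harmonic map and of its defects are
\[
 u_h:=v_h\circ\Phi_{\xi_h}^{-1},\qquad p_{j,h}:=\hat p_j+\xi_{h,j}.
\]
In a core all integrands in \eqref{discr} are homogeneous of degree $-2$. For such a function $\int_{C_j}f\,dx=\eps\int_{\partial C_j}f\,dS$, so no singular integrals have to be evaluated.

\subsection{Analysis of the discretization error}\label{secErr}
Below, $h$ is assumed to be sufficiently small. Constants may depend on $u$, $k$, $\gamma$, the fixed auxiliary functions and the mesh constants, but not on $h$. By $I_hf$ we denote the Lagrange interpolant of $f$ on $\cT_h$, continued into the cores along rays.

In a core we use the coordinates $x=\hat p_j+t(y-\hat p_j)$ with $y\in\partial C_j$ and $0<t<1$. Then $dx=\eps t^2\,dt\,dS(y)$ and $\rho\simeq t\eps$. Let $\nabla_F$ be the tangential gradient on the faces of $\partial C_j$. If $w=w\circ\pi_j$ in $C_j$, then $|\nabla w(x)|\simeq t^{-1}|\nabla_Fw(y)|$, and hence
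\begin{equation}\label{core}
 \|w\|_{\rho,C_j}^2\simeq\eps\int_{\partial C_j}|\nabla_Fw|^2+\eps^{-2}|w|^2\,dS .
\end{equation}

The first lemma contains the interpolation estimates and a counterpart, for discontinuous coefficients, of the superapproximation estimate in \cite[Section~5.1]{AR}.

\begin{lemma}\label{lemapprox}
For $f\in\cK$ the following holds, with constants that depend on $f$:
\begin{gather}
 \|f-I_hf\|_\rho\le ch^k,\qquad \|f-I_hf\|_M\le ch^{1/2},\label{interp}\\
 \|fw_h-I_h(fw_h)\|_\rho\le ch^{1/2}\|w_h\|_\rho\quad\text{for all }w_h\in V_h .\label{super}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{scales}, $\rho$ is comparable to a constant $\rho_T$ on each $T\in\cT_h$. Put $\delta_T:=h_T/\rho_T\le ch^{1/2}$. The function $\hat f=f\circ F_T$ satisfies $|D^i\hat f|\le c\delta_T^i$ for $i\le k+1$. Therefore
\begin{equation}\label{pt1}
 |f-I_hf|+\rho|\nabla(f-I_hf)|\le c\delta_T^k\le ch^k\rho^{-k\gamma}\quad\text{on }T .
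\end{equation}
In a core the term $f_0$ in \eqref{defK} is not changed by composition with $\pi_j$. Thus
\begin{equation}\label{pt2}
 |f-f\circ\pi_j|+\rho|\nabla(f-f\circ\pi_j)|\le c\eps^{1/2}\quad\text{in }C_j .
\end{equation}
Since $f-I_hf=(f-f\circ\pi_j)+(f-I_hf)\circ\pi_j$ in $C_j$, the left-hand side of \eqref{pt1} is at most $c(\eps^{1/2}+h^k\eps^{-k\gamma})$ there. Both pointwise bounds are at most $ch^{1/2}$, and \eqref{mult} gives the second estimate in \eqref{interp}. Using $2k\gamma<1$ and $\int_{C_j}\rho^{-2}\,dx\le c\eps$ we also obtain
\[
 \|f-I_hf\|_\rho^2\le ch^{2k}\int_\Omega\rho^{-2-2k\gamma}\,dx+c\eps\big(\eps+h^{2k}\eps^{-2k\gamma}\big)\le ch^{2k}.
\]

We turn to \eqref{super}. For $\hat w=w_h\circ F_T\in P_k$ we have $|\hat w|_{H^{k+1}}=0$ and $|\hat w|_{H^i}\le c|\hat w|_{H^1}$ for $i\ge1$. The Leibniz rule yields
\[
 |\hat f\hat w|_{H^{k+1}(\hat T)}\le c\,\delta_T\big(|\hat w|_{H^1(\hat T)}+\delta_T\|\hat w\|_{L^2(\hat T)}\big).
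\]
Let $d_h:=fw_h-I_h(fw_h)$. The Bramble--Hilbert lemma and scaling give
\[
 \|\nabla d_h\|_{L^2(T)}+h_T^{-1}\|d_h\|_{L^2(T)}\le c\,\delta_T\big(\|\nabla w_h\|_{L^2(T)}+\rho_T^{-1}\|w_h\|_{L^2(T)}\big).
\]
Summation over $T$ proves \eqref{super} outside the cores. The same argument applies on the triangles of $\partial C_j$. With \eqref{core} it shows that $\|d_h\circ\pi_j\|_{\rho,C_j}\le ch^{1/2}\|w_h\|_{\rho,C_j}$. The remaining part $d_h-d_h\circ\pi_j=(f-f\circ\pi_j)w_h$ is bounded by $c\eps^{1/2}\|w_h\|_{\rho,C_j}$, due to \eqref{pt2}.
\end{proof}

For the nonlinear terms we need an inverse inequality.

\begin{lemma}\label{leminv}
For all $w_h\in V_h$ we have $\|w_h\|_M\le c\,h_{\min}^{-1/2}\|w_h\|_\rho$.
\end{lemma}
\begin{proof}
Let $\Omega_\eps$ be the triangulated region. The supremum of $|w_h|$ is attained in its closure. Elementwise inverse estimates and the Sobolev embedding $H^1(\Omega)\subset L^6(\Omega)$ give
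\[
 \|w_h\|_{L^\infty}+\|\nabla w_h\|_{L^3(\Omega_\eps)}\le ch_{\min}^{-1/2}\big(\|w_h\|_{L^6}+\|\nabla w_h\|_{L^2}\big)\le ch_{\min}^{-1/2}\|w_h\|_\rho .
\]
For $s\in H^1(\Omega)$ we have $\|s\nabla w_h\|_{L^2(\Omega_\eps)}\le\|s\|_{L^6}\|\nabla w_h\|_{L^3(\Omega_\eps)}$, which is of the required form.

In a core put $s_t(y):=s(\hat p_j+t(y-\hat p_j))$. Then
\[
 \|s\nabla w_h\|_{L^2(C_j)}^2\le c\,\eps\|\nabla_Fw_h\|_{L^4(\partial C_j)}^2\int_0^1\|s_t\|_{L^4(\partial C_j)}^2\,dt .
\]
An inverse estimate on the triangles of $\partial C_j$ and \eqref{core} show that $\eps\|\nabla_Fw_h\|_{L^4}^2\le ch_{\min}^{-1}\|w_h\|_\rho^2$. The scaled Sobolev inequality on $\partial C_j$ and $|\nabla_Fs_t|\le t|\nabla s|$ yield
\[
 \int_0^1\|s_t\|_{L^4}^2\,dt\le c\,\eps\int_0^1\|\nabla_Fs_t\|_{L^2}^2+\eps^{-2}\|s_t\|_{L^2}^2\,dt\le c\|s\|_\rho^2 .\qedhere
\]
\end{proof}

Given \eqref{super}, the discrete stability follows by the argument of \cite[Section~5.1]{AR}.

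\begin{lemma}\label{lemstab}
There is $\beta_0>0$, independent of $h$, such that
\[
 \sup_{0\neq W\in\bX_h}\frac{\cB(Y,W)}{\|W\|}\ge\beta_0\|Y\|\quad\text{for all }Y\in\bX_h .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lemreg} we can apply \eqref{super} to the components of $v$. For $\mu_h\in V_h$ take $w_h:=I_h(\mu_hv)\in V_h^3$. Then $\|w_h\|_\rho\le c\|\mu_h\|_\rho$ and
\[
 b(\mu_h,w_h)=\|\mu_h\|_\rho^2-b(\mu_h,\mu_hv-w_h)\ge(1-ch^{1/2})\|\mu_h\|_\rho^2 .
\]
Hence $b$ satisfies a uniform discrete inf-sup condition.

Now let $w_h\in V_h^3$ be in the discrete kernel of $b$. This means that $v\cdot w_h$ is orthogonal to $V_h$ in $(\cdot,\cdot)_\rho$. Therefore
\[
 \|v\cdot w_h\|_\rho\le\|v\cdot w_h-I_h(v\cdot w_h)\|_\rho\le ch^{1/2}\|w_h\|_\rho .
\]
The field $\phi:=w_h-(v\cdot w_h)v$ satisfies $v\cdot\phi=0$ and $\|\phi-w_h\|_\rho\le ch^{1/2}\|w_h\|_\rho$. Lemma~\ref{lemell} and the boundedness of $a$ imply
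\[
 a\big((w_h,\zeta),(w_h,\zeta)\big)\ge(\alpha-ch^{1/2})\big(\|w_h\|_\rho^2+|\zeta|^2\big)\quad\text{for all }\zeta\in\R^{3m}.
\]
These two properties imply the assertion, cf.\ \cite{GR}.
\end{proof}

We can now solve the nonlinear discrete problem.

\begin{theorem}\label{Thm1}
Let Assumptions~\ref{ass1}, \ref{ass2} and~\ref{ass3} hold. There are $\delta_0,h_0,c>0$ such that for $h\le h_0$ the problem \eqref{discr} has exactly one solution with
\begin{equation}\label{nbhd}
 \|v_h-v\|_M+|\xi_h-\xi^*|\le\delta_0 .
\end{equation}
This solution satisfies
\begin{equation}\label{est1}
 \|v_h-v\|_\rho+|\xi_h-\xi^*|+\|\lambda_h-\lambda\|_\rho\le ch^k,
\end{equation}
and $\|v_h-v\|_M\le c\kappa_h$ with $\kappa_h:=h^{1/2}+h^{(k-1+k\gamma)/2}$.
\end{theorem}
\begin{proof}
Define $E_0:=\big(I_h(v-G)-(v-G),\,0,\,I_h\lambda-\lambda\big)$. Lemmas~\ref{lemreg} and~\ref{lemapprox} give $\|E_0\|\le ch^k$ and $[E_0]\le ch^{1/2}$. Every discrete triple can be written as $U+E$ with $E=E_0+Y$ and $Y\in\bX_h$. For $[E]\le\delta_1$, Lemma~\ref{lemstab} allows us to define $\Gamma(Y)\in\bX_h$ by
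\[
 \cB(\Gamma(Y),W)=-\cB(E_0,W)-\cN(E_0+Y;W)\quad\text{for all }W\in\bX_h .
\]
By \eqref{defN}, $U+E$ solves \eqref{discr} if and only if $\Gamma(Y)=Y$. From \eqref{N1} we obtain
\begin{equation}\label{Gam}
 \|\Gamma(Y)\|\le c_1h^k+c_2\,[E]\,\|Y\| .
\end{equation}
Set $\delta_0:=\min\{\delta_1,1/(2c_2)\}$ and $B_h:=\{\,Y\in\bX_h~|~\|Y\|\le2c_1h^k\,\}$.

For $Y\in B_h$, Lemma~\ref{leminv} and \eqref{scales} give
\[
 [E]\le ch^{1/2}+ch_{\min}^{-1/2}h^k\le c\kappa_h .
\]
This is less than $\delta_0$ for small $h$, so $\Gamma$ maps $B_h$ into itself. For $Y,\tilde Y\in B_h$, the estimate \eqref{N2} and Lemma~\ref{leminv} yield
\[
 \|\Gamma(Y)-\Gamma(\tilde Y)\|\le c\big(\kappa_h+h^kh_{\min}^{-1/2}\big)\|Y-\tilde Y\|\le c\kappa_h\|Y-\tilde Y\| .
\]
Thus $\Gamma$ has exactly one fixed point in $B_h$. It gives a solution with the stated bounds.

Conversely, a solution that satisfies \eqref{nbhd} corresponds to a fixed point $Y$ with $[E]\le\delta_0$. Then \eqref{Gam} reads $\|Y\|\le c_1h^k+\frac12\|Y\|$, so $Y\in B_h$. This proves uniqueness.
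\end{proof}

The bound \eqref{est1} is an estimate in the reference configuration. By itself it would only give the order $k/2$ for $u-u_h$. The full order results from a superconvergence of the defect positions.

\begin{theorem}\label{Thm2}
For the solution from Theorem~\ref{Thm1} the following estimates hold:
\begin{align}
 \max_j|p_j-p_{j,h}|&\le ch^{2k},\label{estp}\\
 \|u-u_h\|_{H^1(\Omega)}&\le ch^k,\label{estu}\\
 |\cE(u)-\cE(u_h)|&\le ch^{2k}.\label{estE}
\end{align}
\end{theorem}
\begin{proof}
Let $E:=U_h-U$. Then $\|E\|\le ch^k$, and $\cB(E,W)=-\cN(E;W)$ for all $W\in\bX_h$. Take a coordinate vector $\mathbf n\in\R^{3m}$ and the solution $Z=(z,\theta,\nu)$ of \eqref{dual}. Put $Z_h:=(I_hz,\theta,I_h\nu)\in\bX_h$. Lemmas~\ref{lemreg} and~\ref{lemapprox} show that
\[
 \|Z-Z_h\|\le ch^k,\qquad \|I_hz\|_M+|\theta|+\|I_h\nu\|_M\le c .
\]
Using \eqref{N3} we get
\[
 |(\xi_h-\xi^*)\cdot\mathbf n|=|\cB(E,Z-Z_h)-\cN(E;Z_h)|\le ch^k\|E\|+c\|E\|^2\le ch^{2k}.
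\]
This proves \eqref{estp}.

Let $d:=|\xi_h-\xi^*|$ and $\Psi:=\Phi_{\xi^*}\circ\Phi_{\xi_h}^{-1}$. Then $\|\Psi-\id\|_{C^1}\le cd$ and
\[
 u_h-u=(v_h-v)\circ\Phi_{\xi_h}^{-1}+(u\circ\Psi-u).
\]
The first term is $O(h^k)$ in $H^1$ by \eqref{est1}. For the second term let $r=\operatorname{dist}(x,\Sigma)$, and fix a large constant $K$. On $\{r\ge Kd\}$ the bounds $|D^iu|\le cr^{-i}$, $i=1,2$, and the mean value theorem give
\[
 |u\circ\Psi-u|+r|\nabla(u\circ\Psi-u)|\le cd/r .
\]
On $\{r<Kd\}$ the squared $H^1$ norms of $u$ and of $u\circ\Psi$ are at most $cd$. Altogether $\|u\circ\Psi-u\|_{H^1}^2\le cd\le ch^{2k}$, which proves \eqref{estu}.

The last equation in \eqref{discr} with $\mu_h=\lambda_h$ shows that $L(U_h)=J(v_h,\xi_h)=\cE(u_h)$. Also $L(U)=\cE(u)$. Hence \eqref{estE} follows from \eqref{N4}.
\end{proof}

In terms of the number $n\simeq h^{-3}$ of unknowns, the $H^1$ error is $O(n^{-k/3})$, as for a smooth solution.

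\begin{remark}
Since $\|v_h-v\|_{L^\infty}\to0$, the length $|u_h|$ tends to one uniformly, also in the cores. The map $u_h/|u_h|$ is continuous except at the points $p_{j,h}$, and around $p_{j,h}$ it has the degree $\det R_j$. So no defects are created or lost. Moreover, the radius $\delta_0$ in \eqref{nbhd} is independent of $h$. Within this fixed neighborhood there are no further discrete solutions with displaced defects.
\end{remark}

\begin{remark}
By \eqref{N2} and Lemma~\ref{leminv}, the Jacobian of \eqref{discr} at $U_h$ differs from $\cB$ by $O(\kappa_h)$ and thus has a uniformly bounded inverse. The constraint term in $L$ is a cubic polynomial, so the Jacobian is Lipschitz continuous near $U_h$ with constant $ch_{\min}^{-1/2}$. Newton's method therefore converges quadratically from every starting value within a distance $c\,h_{\min}^{1/2}$ of $U_h$, for a suitable $c>0$. By \eqref{scales} this includes every starting value with an error $O(h^k)$. We make no claim about global convergence of solvers.
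\end{remark}

\appendix
\section{Proof of Lemma~\ref{lemex}}\label{appA}
We start with an identity that is used in both appendices. Let $\psi\in H^1_{\rm loc}$ satisfy $\psi\cdot v=0$, and let $s$ be smooth with compact support away from the defects. We use $v\cdot\partial_i\psi=-\psi\cdot\partial_iv$, integrate by parts, and note that $\Div(A\nabla v)=-\Lambda v$ is orthogonal to $\psi$. This gives
\begin{equation}\label{ident}
 \int A\nabla\psi:\nabla(sv)\,dx=2\int s\,A\nabla\psi:\nabla v\,dx .
\end{equation}
The same holds with $(A,v)$ replaced by $(I,u)$.

Assumption~\ref{ass1} follows from the results quoted in Section~\ref{secHM}. We shrink $\tilde\Omega$ such that it contains no singular points besides those in $\Omega$, and we consider $\cQ$ on $\tilde\Omega$. Let $\phi\in C_c^\infty(\tilde\Omega\setminus\Sigma)^3$ with $\phi\cdot u=0$. Then
\[
 \frac{u+t\phi}{|u+t\phi|}=u+t\phi-\tfrac12t^2|\phi|^2u+O(t^3).
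\]
Hence $\cQ(\phi,X)$ is the second derivative of the energy along the admissible curve $\frac{u+t\phi}{|u+t\phi|}\circ(\id+tX)^{-1}$, and so it is nonnegative. The projection $\phi\mapsto\phi-(u\cdot\phi)u$ is bounded on $H_0^1$ by Hardy's inequality. Thus such fields are dense among all tangent fields, and $\cQ\ge0$ holds in general.

Now let $\cQ(\phi,X)=0$ for a pair on $\Omega$, which we extend by zero to $\tilde\Omega$. For $\chi\in C_c^\infty(\tilde\Omega\setminus\Sigma)^3$ with $\chi\cdot u=0$, the function $t\mapsto\cQ(\phi+t\chi,X)$ is minimal at $t=0$. With $A_t:=A(\id+tX)$ and $\dot A:=\frac{d}{dt}A_t|_{t=0}$ this means that
\begin{equation}\label{null}
 \int\nabla\phi:\nabla\chi-|\nabla u|^2\phi\cdot\chi+\dot A\nabla u:\nabla\chi\,dx=0 .
\end{equation}
On the support of $\chi$ the maps $u_t=u\circ(\id+tX)$ solve $-\Div(A_t\nabla u_t)=(A_t\nabla u_t:\nabla u_t)u_t$. We differentiate this equation at $t=0$ and test with $\chi$. The result is \eqref{null} with $\phi$ replaced by $(X\cdot\nabla)u$.

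The tangent field $\psi:=\phi-(X\cdot\nabla)u$ therefore satisfies $\int\nabla\psi:\nabla\chi-|\nabla u|^2\psi\cdot\chi\,dx=0$ for all such $\chi$. Together with \eqref{ident} we obtain
\[
 \Delta\psi+|\nabla u|^2\psi+2(\nabla u:\nabla\psi)u=0\quad\text{in }\tilde\Omega\setminus\Sigma .
\]
Hence $\psi$ is smooth in this connected set, and locally $|\Delta\psi|\le c(|\psi|+|\nabla\psi|)$. It vanishes on the open set $\tilde\Omega\setminus\overline\Omega$. By the unique continuation theorem \cite{Aron} it vanishes identically, that is, $\phi=(X\cdot\nabla)u$.

\section{Proof of Lemma~\ref{lemreg}}\label{appB}
We first treat a model problem near the origin. Let $S$ be either the operator $1-\Delta_{S^2}$ on scalar functions or the operator $\Delta_H-2$ on tangent fields of $S^2$. Both are elliptic and selfadjoint, with spectrum in $\{0\}\cup[1,\infty)$. Define $\cL:=(r\partial_r)^2+r\partial_r-S$ and $P:=I-qq^T$. In the scalar case $\cL\phi=r^2\Delta\phi-\phi$. For fields with $\phi\cdot q=0$, the equality in \eqref{Hodge} gives $\cL\phi=r^2P\Delta\phi+2\phi$.

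\begin{lemma}\label{lemdecay}
Let $\phi=O_*(r^{-1/2})$ and $\cL\phi=O_*(r^\beta)$ with $\beta\in(-\frac12,\frac12]$, $\beta\ne0$. Then $\phi=\phi_0(\omega)+O_*(r^\beta)$ for some $\phi_0\in\ker S$.
\end{lemma}
\begin{proof}
We use the variable $t=\log r\le t_0$, in which the equation reads $\ddot\phi+\dot\phi-S\phi=f$. We split $\phi=\phi^0+\phi^\perp$, orthogonally in $L^2(S^2)$, with $\phi^0\in\ker S$, and we split $f$ likewise.

The first part satisfies $\frac{d}{dt}(e^t\dot\phi^0)=e^tf^0$, and $e^t\dot\phi^0\to0$ as $t\to-\infty$. Hence $\dot\phi^0=O(e^{\beta t})$ and $\phi^0=\phi_0+O(e^{\beta t})$.

Let $y(t):=\|\phi^\perp(t)\|_{L^2(S^2)}$. Where $y>0$, the Cauchy--Schwarz inequality and $S\ge1$ on $(\ker S)^\perp$ give $\ddot y+\dot y-y\ge-ce^{\beta t}$. For $K,\delta>0$ the function $\bar y:=Ke^{\beta t}+\delta e^{-t}$ satisfies $\ddot{\bar y}+\dot{\bar y}-\bar y\le-\frac14Ke^{\beta t}$. Take $K>4c$ so large that $y(t_0)\le Ke^{\beta t_0}$. Then $y-\bar y$ cannot have a positive local maximum, and it tends to $-\infty$ as $t\to-\infty$. Thus $y\le\bar y$, and $\delta\to0$ gives $y\le Ke^{\beta t}$.

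We have shown that $\|\phi(t)-\phi_0\|_{L^2(S^2)}\le ce^{\beta t}$. The operator $\cL$ is elliptic, it is invariant under translations in $t$, and $\cL\phi_0=0$. Interior estimates now give the bounds for all derivatives.
\end{proof}

In the following we place $\hat p_j$ at the origin and transform the target such that $R_j=I$.

\emph{The function $v$.} Write $v=q+w$, where $w=O_*(r^\beta)$ with $0<\beta<\frac12$. Subtracting the harmonic map equations for $v$ and $q$ gives
\[
 \Delta w+2r^{-2}w+(2\nabla q:\nabla w+|\nabla w|^2)(q+w)=0 .
\]
From $|v|=1$ we get $w=Pw-\frac12|w|^2q$. Applying $r^2P$ to the equation, we find $\cL(Pw)=O_*(r^{2\beta})$. By Lemma~\ref{lemdecay}, $w=O_*(r^{\min\{2\beta,1/2\}})$. No term $\phi_0$ occurs, because $w\to0$. After finitely many such steps we reach $w=O_*(r^{1/2})$. Hence $v\in\cK$.

\emph{Scalar equations.} Let $f\in\cK$, and let $\mu\in H_0^1(\Omega)$ solve
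\begin{equation}\label{scalar}
 (\mu,s)_\rho=\int_\Omega\rho^{-2}fs\,dx\quad\text{for all }s\in H_0^1(\Omega).
\end{equation}
We claim that $\mu\in\cK$. Elliptic regularity gives $\mu\in C^\infty(\overline\Omega\setminus\hat\Sigma)$. Near the origin $\cL\mu=-f$. Since $\mu/r\in L^2$, the mean of $\mu^2$ over an annulus of radius $r$ is at most $c/r$. Interior estimates then give $\mu=O_*(r^{-1/2})$. With $f_0$ as in \eqref{defK} we have $\cL(\mu-S^{-1}f_0)=O_*(r^{1/2})$. Lemma~\ref{lemdecay} proves the claim. The choice $f=-\rho^2\Lambda\in\cK$ shows that $\lambda\in\cK$.

\emph{The dual solution.} Let $\dot A:=\frac{d}{dt}A(\Phi_{\xi^*+t\theta})|_{t=0}$. This smooth matrix function vanishes near $\hat\Sigma$. Testing \eqref{dual} with $(0,0,\mu)$ gives $v\cdot z=0$. Testing with $(w,0,0)$ gives
\[
 \int_\Omega(A\nabla z+\dot A\nabla v):\nabla w-\Lambda\,z\cdot w\,dx+(\nu,v\cdot w)_\rho=0\quad\text{for all }w\in H_0^1(\Omega)^3 .
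\]
We take $w=sv$ and use \eqref{ident} and density. This yields
\begin{equation}\label{nu}
 (\nu,s)_\rho=-\int_\Omega\dot\Lambda s\,dx,\qquad \dot\Lambda:=2A\nabla z:\nabla v+\dot A\nabla v:\nabla v,
\end{equation}
for all $s\in H_0^1(\Omega)$. Consequently $z$ solves the linear elliptic system
\[
 -\Div(A\nabla z+\dot A\nabla v)=\Lambda z+\dot\Lambda v\quad\text{in }\Omega\setminus\hat\Sigma,\qquad z=0\quad\text{on }\partial\Omega .
\]
Its coefficients are smooth, so $z$ is smooth on $\overline\Omega\setminus\hat\Sigma$. Near the origin the system is
\[
 \Delta z+|\nabla v|^2z+2(\nabla v:\nabla z)v=0 .
\]
As in the scalar case, $z/r\in L^2$ implies $z=O_*(r^{-1/2})$.

Suppose that $z=O_*(r^\beta)$ for some $\beta\in[-\frac12,0]$. Then $z\cdot q=z\cdot(q-v)=O_*(r^{\beta+1/2})$. Furthermore $Pv=O_*(r^{1/2})$ and $r^2|\nabla v|^2=2+O_*(r^{1/2})$. Applying $r^2P$ to the system we obtain
\[
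 \cL(Pz)=O_*(r^{\beta+1/2}).
\]
We use Lemma~\ref{lemdecay} three times, with the exponents $-\frac14$, $\frac14$ and $\frac12$. This gives successively $z=O_*(r^{-1/4})$, $z=O_*(1)$ and $z=z_0(\omega)+O_*(r^{1/2})$. Hence $z\in\cK$, and therefore $\rho^2\dot\Lambda\in\cK$. Equation \eqref{nu} is then of the form \eqref{scalar}, so $\nu\in\cK$.
\end{document}
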